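\documentclass{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\renewcommand{\thethm}{\Alph{thm}}
\newcommand{\R}{\mathbb R}
\newcommand{\pf}{\noindent{\bf Proof:} }
\begin{document}

\title{Polynomial growth of the Ramsey number of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negami showed that every knot type occurs as a polygon with vertices in any
sufficiently large set of points in general position in $\R^3$. The known
estimates for the size of such a set are at least doubly exponential in the
crossing number $c$. We show that $O(c^4)$ points suffice, and we obtain
similar bounds for links and spatial graphs. The proof flattens the set by
linear maps in order to find two long sequences of points which behave like
two skew lines.
\end{abstract}
\maketitle

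\section{Introduction}
Knots, links and spatial graphs will be tame subsets of $\R^3$, and
{\em equivalent\/} will mean ambient isotopic. Spatial graphs have no isolated
vertices. A finite set $X\subset\R^3$ is in {\em general position\/} if no four
of its points are coplanar. It {\em spans\/} $L$ if $L$ is equivalent to a union
of straight edges with endpoints in $X$. The {\em Ramsey number\/} $R[L]$ is the
least $N$ such that every set of $N$ points in general position spans $L$.
Thus every straight-edge embedding of the complete graph on $R[L]$ vertices
contains a copy of $L$. This invariant is due to Negami~\cite{negami}.

\begin{thm}[Negami]\label{thm:negami}
The number $R[L]$ is finite for every knot, link or spatial graph $L$.
\end{thm}

Miyauchi~\cite{miyauchi} proved the analogue for complete bipartite graphs.
Few values are known; the trefoil has Ramsey number $7$~\cite{ra-trefoil}.
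Write $c[K]$ for the crossing number of a knot $K$ and $p[K]$ for its
{\em polygon index}, the least number of edges of a polygon equivalent to $K$.
A generic projection of a $p$-gon has fewer than $p^2/2$ crossings, so
\begin{equation}\label{eq:lower}
\sqrt{2\,c[K]}\le p[K]\le R[K].
\end{equation}
Further lower bounds for torus links are given in~\cite{jmt}. None of the lower
bounds known to us is more than linear in the crossing number.

The upper bounds are of a very different size. The explicit bound of
Ram\'\i rez Alfons\'\i n~\cite{ra-cyclic} is an iterated exponential in $c[K]$.
It is found by passing to a {\em homogeneous\/} sequence of points, one in which
all quadruples, taken in order, have the same orientation. The cost of this step
was determined in \cite{elias-matousek} and~\cite{suk}.

\begin{thm}[Eli\'a\v s--Matou\v sek, Suk]\label{thm:homogeneous}
Let $T(n)$ be the least $N$ such that every sequence of $N$ points in general
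position in $\R^3$ has a homogeneous subsequence of length $n$. For large $n$,
the number $\log\log T(n)$ lies between two fixed positive multiples of $n$.
\end{thm}

An {\em arc presentation\/} of $L$ places it in finitely many half-planes, the
{\em pages}, bounded by a common line, the {\em binding}. Each page contains a
single arc of $L$, which meets the binding exactly in its two endpoints, and
the vertices of a graph lie on the binding. The least number of pages is the
{\em arc index\/} $\alpha[L]$; see~\cite{cromwell}. We need the following
consequences of \cite{bae-park} and~\cite{lno}.

\begin{thm}[Bae--Park, Lee--No--Oh]\label{thm:arc}
A nontrivial knot $K$ satisfies $\alpha[K]\le c[K]+2$. A spatial graph $G$ with
$e$ edges satisfies $\alpha[G]\le c[G]+2e$.
\end{thm}

A homogeneous sequence of $2\alpha[K]$ points spans $K$, as one sees from
Proposition~\ref{prop:realize} below. So Theorems \ref{thm:homogeneous}
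and~\ref{thm:arc} give $R[K]\le2^{2^{O(c[K])}}$, which is the best earlier bound
that we know of. Theorem~\ref{thm:homogeneous} also shows that homogeneous
subsequences cannot lead to a polynomial bound. The purpose of this article is
to prove that the growth of $R[K]$ is nevertheless polynomial.

\medskip
The method comes from Jin's work on the superbridge index of connected
sums~\cite{jin}. He uses two deformations. The linear map
$(x,y,z)\mapsto(x,y,\lambda z)$ does not change the superbridge number, but it
confines the troublesome directions of a summand to a small set, so that two
summands can be placed with these sets apart. After that, arcs may be
straightened without harm. Our two pieces are sequences of points of $X$, and
the directions to be kept apart are those of their chords. Once they are apart,
one sequence can be straightened into a binding and the other supplies the
pages. The new difficulty is that the points are given, so that a single linear
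map must serve for both pieces. We show that the chords can fail to be separated
only when they aim at a common point, and we exclude this by flattening as far
as possible. The starting position is provided by a theorem of
Forster~\cite{forster}.

\begin{thm}[Forster]\label{thm:forster}
Let $X\subset\R^d$ be a finite set of at least $d$ vectors, any $d$ of which are
linearly independent. There is a nonsingular linear map $\phi$ such that, for
every unit vector $w$,
$$\sum_{x\in X}\frac{(\phi(x)\cdot w)^2}{|\phi(x)|^2}=\frac{|X|}d.$$
\end{thm}

\section{Theorems and Conjectures}
\renewcommand{\thethm}{\arabic{thm}}
\setcounter{thm}{0}

\begin{thm}\label{thm:main}
There is an integer $C$ such that every set of at least $Cn^4$ points in general
position in $\R^3$ spans every knot, link and spatial graph $L$ with
$\alpha[L]\le n$, by means of $2\alpha[L]$ edges. In particular
$$R[L]\le C\,\alpha[L]^4.$$
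\end{thm}

Together with (\ref{eq:lower}) and Theorem~\ref{thm:arc}, this gives

\begin{cor}\label{cor:crossing}
Every nontrivial knot $K$ satisfies
$$\sqrt{2\,c[K]}\le R[K]\le C\,(c[K]+2)^4.$$
Every spatial graph $G$ with $e$ edges satisfies $R[G]\le C\,(c[G]+2e)^4$.
\end{cor}

Hence the Ramsey number, the polygon index and the crossing number of a knot are
bounded by polynomials in one another. The next corollary gives a lower bound
for knotting probabilities which does not depend on the distribution of the
vertices.

\begin{cor}
Let $\mu$ be a Borel probability measure on $\R^3$ which vanishes on every plane,
and let $K$ be a knot of arc index $\alpha$. The closed polygon through $2\alpha$
independent points with law $\mu$ is equivalent to $K$ with probability at least
$(C\alpha^4)^{-2\alpha}$.
\end{cor}

\pf Choose $N=C\alpha^4$ independent points. They are almost surely in general
position, so some ordered $2\alpha$-tuple of them gives $K$. There are fewer than
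$N^{2\alpha}$ such tuples and all have the same law.\qed

\medskip
Theorem~\ref{thm:main} rests on a statement about point sets alone. Identify
$p\in\R^3$ with $(p,1)\in\R^4$, and write $[x,y,x',y']$ for the determinant of
four vectors of $\R^4$. Two sequences $a_1,\dots,a_n$ and $b_1,\dots,b_n$ form a
{\em skew pair of length $n$} if the numbers
\begin{equation}\label{eq:skew}
[a_i,a_k,b_j,b_l]\qquad(i<k,\ j<l)
\end{equation}
are all positive or all negative. Points taken in order along two skew lines
form a skew pair. So do the two halves of a homogeneous sequence.

\begin{thm}\label{thm:skew}
There is a constant $C_0$ such that, for all $n\ge2$, every set of at least
$C_0n^4$ points in general position in $\R^3$ contains a skew pair of length $n$.
\end{thm}

This may be compared with the theorem of Aronov et al.~\cite{aronov} that
$O(n^2)$ points in the plane contain two mutually avoiding sets of size $n$. In
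that problem a chord is compared with a point, whereas (\ref{eq:skew}) compares
two chords.

Our proof uses compactness and gives no numerical value for $C_0$ or $C$. We also
do not know the best exponents. The fourth power is needed only in
Lemma~\ref{lem:halving}; elsewhere the third would do. This suggests

\begin{conj}
Theorem~\ref{thm:skew} holds with $n^3$ in place of $n^4$.
\end{conj}

A polygon has at least twice as many edges as its bridge index. By Schubert's
formula~\cite{schubert}, a connected sum of $m$ trefoils therefore has Ramsey
number at least $2m+2$, while it has at most $3m$ crossings. So the following
would be best possible. Our only evidence for it is the lack of larger lower
bounds.

\begin{conj}
The ratio $R[K]/c[K]$ is bounded on nontrivial knots.
\end{conj}

Section~\ref{sec:clusters} studies the chord directions in small clusters of
points which contain no long skew pair. Section~\ref{sec:deform} treats the
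deformations. The two theorems are deduced in Section~\ref{sec:proofs}.

\section{Clusters}\label{sec:clusters}
Call a finite subset of $\R^4$ {\em generic\/} if any four of its members are
linearly independent. Generic sets and skew pairs are preserved by nonsingular
linear maps, and by multiplying the individual vectors by positive numbers.
Let $e_1,\dots,e_4$ be the standard basis. We regard nonzero vectors also as
points of the projective space $\R P^3$, where all our lines and planes lie.
The line through $x$ and $y$ is denoted by $xy$.

Fix integers $n_\nu\ge3$ for $\nu=1,2,\dots$, and fix a nonprincipal ultrafilter
on the set of indices $\nu$. A statement holds for {\em almost all\/} $\nu$ if it
holds on a set of this ultrafilter. If one of finitely many statements holds for
almost all $\nu$, possibly a different one for different $\nu$, then a single one
of them holds for almost all $\nu$.

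For $m=3$ or $4$, a {\em system of $m$ clusters\/} consists of finite sets
$X_1^\nu,\dots,X_m^\nu$ in $\R^4$ with the following properties.
\begin{itemize}
\item[(S1)] For almost all $\nu$, the set $X_i^\nu$ has at least $n_\nu^4$
members, and each has $i$-th coordinate $1$.
\item[(S2)] For each $\eta>0$, the set $X_i^\nu$ lies within distance $\eta$ of
$e_i$ for almost all $\nu$.
\item[(S3)] For almost all $\nu$, the union $X_1^\nu\cup\dots\cup X_m^\nu$ is
generic and contains no skew pair of length $n_\nu$.
\end{itemize}
We shall eventually see that there is no system of four clusters. In this
section a system is fixed, and $i,k\le m$.

Differences of members of $X_i^\nu$ lie in $T_i=\{u\in\R^4\mid u_i=0\}$. By a
{\em cone at $e_i$} we mean a closed convex cone $D\subset T_i$ with
$D\cap(-D)=\{0\}$. Interiors of cones are taken in $T_i$. A nonzero vector
$u\in T_i$ is a {\em direction\/} of the line $e_iu$, and the {\em lines of $D$}
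are the lines with a direction in $D$. A {\em $D$-chain\/} is a sequence of
distinct vectors $x^1,\dots,x^n$ with $x^s-x^r\in D$ whenever $r<s$. The cone $D$
is {\em occupied\/} if $X_i^\nu$ contains a $D$-chain of length $n_\nu$ for almost
all $\nu$. In that case $-D$ is occupied, and so is every cone containing $D$.

The first lemma is a form of the Erd\H os--Szekeres theorem~\cite{es}, with
Seidenberg's proof~\cite{seidenberg}.

\begin{lem}\label{lem:cover}
If at most four cones at $e_i$, together with their negatives, cover $T_i$, then
one of them is occupied.
\end{lem}

\pf Label $x\in X_i^\nu$ by listing, for each of the cones $D$, the greatest
length of a $D$-chain in $X_i^\nu$ ending at $x$. If $y-x$ is a nonzero vector of
$D$, then $y$ can be appended to any such chain. So distinct members have
distinct labels. Since $|X_i^\nu|>(n_\nu-1)^4$, some label has an entry which is
at least $n_\nu$.\qed

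\begin{lem}\label{lem:meet}
Let $D$ and $E$ be occupied cones at $e_i$ and $e_k$, where $i\ne k$. Then some
line of $D$ meets some line of $E$.
\end{lem}

\pf Otherwise $[e_i,u,e_k,v]\ne0$ for all nonzero $u\in D$ and $v\in E$. The sign
is constant, because $D-\{0\}$ and $E-\{0\}$ are convex. By compactness of the
sets of unit vectors in $D$ and $E$, the determinant $[x,u,y,v]$ has the same
sign for all $x$ and $y$ in fixed neighborhoods of $e_i$ and $e_k$. Since
$$[x,x',y,y']=[x,x'-x,y,y'-y],$$
a $D$-chain in $X_i^\nu$ and an $E$-chain in $X_k^\nu$ of length $n_\nu$ form a
skew pair for almost all $\nu$. This contradicts (S3).\qed

\medskip
A plane $H$ through $e_i$ is {\em singular at $e_i$} if every occupied cone at
$e_i$ has a line in $H$. A line through $e_i$ is a {\em needle at $e_i$} if every
cone having a direction of this line in its interior is occupied.

\begin{lem}\label{lem:needle}
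\begin{enumerate}
\item[(a)] A needle at $e_i$ lies in every plane which is singular at $e_i$.
\item[(b)] Two distinct planes singular at $e_i$ meet in a needle at $e_i$.
\item[(c)] If $\ell$ is a needle at $e_k$ and $e_i\notin\ell$, then the plane
spanned by $e_i$ and $\ell$ is singular at $e_i$.
\end{enumerate}
\end{lem}

\pf (a) If a line through $e_i$ is not in a plane $H$ through $e_i$, then a
sufficiently narrow cone about its direction has no line in $H$.

(b) Let the planes be given by linear forms $h$ and $h'$, and let $S$ be a cone
with a direction of their common line in its interior. For small
$\varepsilon>0$ the three cones
$$S,\qquad\{u\in T_i\mid h(u)\ge\varepsilon|u|\},\qquad
\{u\in T_i\mid h'(u)\ge\varepsilon|u|\}$$
and their negatives cover $T_i$. The last two are not occupied, because the
planes are singular. By Lemma~\ref{lem:cover}, $S$ is occupied.

(c) Let $D$ be a cone at $e_i$ with no line in this plane. Then no line of $D$
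meets $\ell$. By compactness, no line of $D$ meets a line of a sufficiently
narrow cone about the direction of $\ell$. That cone is occupied, so by
Lemma~\ref{lem:meet} the cone $D$ is not.\qed

\begin{lem}\label{lem:halving}
Let $i\ne k$. If the line $e_ie_k$ is a needle neither at $e_i$ nor at $e_k$,
then some plane containing it is singular at both points.
\end{lem}

\pf Call $e_ie_k$ the axis. Choose cones $S_i$ and $S_k$ at the two points which
are not occupied and have a direction of the axis in their interiors. The planes
containing the axis correspond to the one-dimensional subspaces of
$V=\R^4/(\R e_i+\R e_k)$, so they form a circle of length $\pi$. By an arc we mean
a closed arc of this circle with length strictly between $0$ and $\pi$.

An arc $I$ determines two opposite convex sectors $\pm Q$ in $V$, each of angle
less than $\pi$. Consider the unit vectors of $T_i$ which project into $Q$ and
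are interior to neither $S_i$ nor $-S_i$. They form a compact set, and none
projects to zero. A linear form on $V$ which is positive on $Q-\{0\}$ is positive
on this set. Hence the set generates a cone $W_i(I)$, whose lines differ from the
axis and lie in planes belonging to $I$. Say that $I$ is occupied at $e_i$ if
$W_i(I)$ is occupied, and make the same definitions at $e_k$. We have two facts.
\begin{itemize}
\item[(i)] Of three arcs which cover the circle, one is occupied at $e_i$.
Likewise one is occupied at $e_k$.
\item[(ii)] An arc occupied at $e_i$ meets every arc occupied at $e_k$.
\end{itemize}
For (i), apply Lemma~\ref{lem:cover} to the three cones $W_i(I)$ and $S_i$. For
(ii), use Lemma~\ref{lem:meet}: the number $[e_i,u,e_k,v]$ is, up to sign, the
determinant of the images of $u$ and $v$ in $V$.

By (i) some arc $I_1$ of length $\pi/3$ is occupied at $e_i$. Suppose that $I_r$
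has length $\theta\le\pi/3$ and is occupied at one of the two points. Let $J$ be
the arc of length $4\theta/3$ with the same midpoint. The circle is covered by
the two halves of $J$ and the closure of the complement of $J$, and the last of
these misses $I_r$. By (i) and (ii), one half of $J$ is occupied at the other
point. Call it $I_{r+1}$. Consecutive arcs meet and their lengths decrease
geometrically, so the arcs $I_r$ converge to a plane $H$.

Let $E$ be a cone at $e_k$ with no line in $H$. Its lines differ from the axis,
and the planes which they span with the axis form a compact set not containing
$H$. For large odd $r$ this set misses $I_r$, so no line of $E$ meets a line of
$W_i(I_r)$. By Lemma~\ref{lem:meet}, $E$ is not occupied. Thus $H$ is singular at
$e_k$. The arcs with even $r$ show that it is singular at $e_i$.\qed

\medskip
Let $P$ be the plane $x_4=0$, which passes through $e_1$, $e_2$ and $e_3$.

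\begin{lem}\label{lem:apex}
Suppose that $P$ is singular at none of $e_1,e_2,e_3$. Then there is a point
$o=(s_1,s_2,s_3,1)$ such that, for $i=1,2,3$, the line $e_io$ is a needle at
$e_i$, and the plane $x_i=s_ix_4$ is singular at the other two of
$e_1,e_2,e_3$.
\end{lem}

\pf If $e_1e_2$ were a needle at $e_1$ or $e_2$, then $P$ would be singular at
$e_3$ by Lemma~\ref{lem:needle}(c). So Lemma~\ref{lem:halving} gives a plane
through $e_1e_2$ which is singular at $e_1$ and $e_2$. It is not $P$, so it has an
equation $x_3=s_3x_4$. The numbers $s_1$ and $s_2$ are found in the same way. Two
of the three planes are singular at $e_i$, and they meet in $e_io$. Now apply
Lemma~\ref{lem:needle}(b).\qed

\begin{lem}\label{lem:face}
In a system of four clusters, the plane through some three of $e_1,\dots,e_4$ is
singular at none of these three points.
\end{lem}

\pf We first find a needle. If there were none, Lemma~\ref{lem:halving} would
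give planes through $e_1e_2$, $e_1e_3$ and $e_1e_4$, all singular at $e_1$. They
cannot all coincide, so Lemma~\ref{lem:needle}(b) would give a needle after all.

After renumbering, there is a needle $\ell$ at $e_1$. The three coordinate planes
through $e_1$ have no common line, so we may also assume that $\ell$ is not in
$P$. By Lemma~\ref{lem:needle}(a), $P$ is not singular at $e_1$. If it is singular
at neither $e_2$ nor $e_3$, we are done.

Suppose then that $P$ is singular at $e_2$, say. By Lemma~\ref{lem:needle}(c), so
is the plane spanned by $e_2$ and $\ell$. Hence $e_1e_2$ is a needle at $e_2$, by
Lemma~\ref{lem:needle}(b). It follows from (c) that $P$ is singular at $e_3$, and
the same argument shows that $e_1e_3$ is a needle at $e_3$. By (c) again, the
planes through $e_1,e_2,e_4$ and through $e_1,e_3,e_4$ are singular at $e_4$, so
$e_1e_4$ is a needle at $e_4$. None of these three needles lies in the plane
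through $e_2,e_3,e_4$. By (a), this plane has the required property.\qed

\section{Deformations of point sets}\label{sec:deform}
We use linear maps twice, first to produce clusters and then to flatten them. We
then straighten one half of a skew pair.

\begin{lem}\label{lem:spread}
For each $\eta>0$ there is $\kappa>0$ with the following property. Any generic
set $X$ of at least four vectors can be changed, by a nonsingular linear map and
positive rescalings of its members, so that for each $i=1,\dots,4$ at least
$\kappa|X|$ members have $i$-th coordinate $1$ and lie within $\eta$ of $e_i$.
\end{lem}

\pf By Theorem~\ref{thm:forster}, we may assume that $X$ consists of unit vectors
and that $\sum(x\cdot w)^2=|X|/4$ for every unit vector $w$. The members with
$|x\cdot w|<1/4$ contribute at most $|X|/16$ to this sum. So at least $3|X|/16$
members are at distance at least $1/4$ from any given three-dimensional subspace.

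Divide the unit sphere into $M=M(\rho)$ parts of diameter at most $\rho$. Call a
member of $X$ popular if its part contains at least $|X|/(16M)$ members. At most
$|X|/16$ members are not popular. We can therefore choose popular members
$v_1,\dots,v_4$ in turn, each at distance at least $1/4$ from the linear span of
the earlier ones. Their determinant has absolute value at least $4^{-3}$, so the
linear map sending each $v_i$ to $e_i$ has norm at most $4^4$. It takes the part
containing $v_i$ to within $4^4\rho$ of $e_i$. Divide these vectors by their
$i$-th coordinates. If $\rho$ is small enough in terms of $\eta$, the lemma holds
with $\kappa=1/(16M)$.\qed

\medskip
For $s=(s_1,s_2,s_3)$ and $\lambda\ge0$, put
$$\phi_{s,\lambda}(x)=(x_1-s_1x_4,\ x_2-s_2x_4,\ x_3-s_3x_4,\ \lambda x_4).$$
This map fixes $e_1,e_2,e_3$. For $s=0$ it is the flattening used in~\cite{jin},
written in homogeneous coordinates. Let $\Phi$ be the set of these maps with
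$$0<\lambda\le1,\qquad\max_i|s_i|\le2(1-\lambda).$$
Their norms are uniformly bounded. Since
$\phi_{s',\lambda'}\circ\phi_{s,\lambda}=\phi_{s+\lambda s',\,\lambda\lambda'}$
and $(1-\lambda)+\lambda(1-\lambda')=1-\lambda\lambda'$, the set $\Phi$ is closed
under composition.

\begin{prop}\label{prop:flatten}
In every system of three clusters, $P$ is singular at one of the points
$e_1,e_2,e_3$.
\end{prop}

\pf Suppose not. Throughout the proof $i=1,2,3$. At each $e_i$ there is an
occupied cone with no line in $P$. Replacing it by its negative if necessary, we
have $u_4>0$ on its nonzero vectors. After multiplying all fourth coordinates by
a large constant, we may therefore assume that the cones
$$S_i=\{u\in T_i\mid u_4\ge\max(|u_1|,|u_2|,|u_3|)\}$$
are occupied.

For $\phi\in\Phi$, let $\phi_*X_i^\nu$ be the set of vectors $\phi(x)$,
$x\in X_i^\nu$, each divided by its $i$-th coordinate. By (S2), for almost all
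$\nu$ these coordinates are at least $1/2$ for all $\phi\in\Phi$. For any choice
of maps $\phi^\nu\in\Phi$, the sets $\phi^\nu_*X_i^\nu$ again form a system of three
clusters. Say that $\phi$ is {\em admissible for $\nu$} if $\phi_*X_i^\nu$ contains
an $S_i$-chain of length $n_\nu$ for all three values of $i$. The identity is
admissible for almost all $\nu$. For such $\nu$, let $\lambda_\nu$ be the infimum
of $\lambda$ over all admissible maps $\phi_{s,\lambda}$.

\smallskip
\noindent{\sc Step 1.} We claim that $\lambda_\nu>0$. Otherwise a sequence of
maps admissible for $\nu$ converges to some $\phi_{s,0}$. Passing to a
subsequence, we may assume that the $S_1$-chains all come from the same sequence
in $X_1^\nu$. The fourth coordinates along these chains tend to zero. By the
definition of $S_1$, all differences within the chains tend to zero. Thus
$\phi_{s,0}$ sends $n_\nu\ge3$ members of $X_1^\nu$ to proportional vectors. It has
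rank three, so these members lie in a two-dimensional subspace. This is
impossible in a generic set.

\smallskip
\noindent{\sc Step 2.} Choose for almost all $\nu$ an admissible map $\phi^\nu$
whose parameter $\lambda$ is less than $2\lambda_\nu$, and consider the system
$Y_i^\nu=\phi^\nu_*X_i^\nu$. In this system the cones $S_i$ are occupied, so $P$ is
singular at none of the $e_i$. Let $o=(s_1,s_2,s_3,1)$ be the point given by
Lemma~\ref{lem:apex}. The plane $x_3=s_3x_4$ is singular at $e_1$, so it contains
a line of $S_1$. Hence $|s_3|\le1$, and similarly $|s_1|,|s_2|\le1$. It follows
that $\psi=\phi_{s,1/2}$ belongs to $\Phi$. Note that $\psi(o)=\frac12e_4$.

\smallskip
\noindent{\sc Step 3.} We show that $\psi\circ\phi^\nu$ is admissible for almost
all $\nu$. Fix $i$ and put
$$\delta(x,y)=x_iy-y_ix\in T_i.$$
This expression is bilinear and alternating. If $x_i,y_i>0$, it is a positive
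multiple of $y/y_i-x/x_i$. The vector $u=o-s_ie_i$ is a direction of the needle
$e_io$, and
$$\delta(\psi(e_i),\psi(u))=\tfrac12e_4$$
lies in the interior of $S_i$. By continuity there are a neighborhood $U$ of
$e_i$ and a cone $D$ with $u$ in its interior such that
$\delta(\psi(x),\psi(w))\in S_i$ for all $x\in U$ and $w\in D$. Since
$$\delta(\psi(x),\psi(y))=\delta(\psi(x),\psi(y-x)),$$
the map $\psi_*$ takes $D$-chains in $U$ to $S_i$-chains. Now $D$ is occupied in
the system $Y_i^\nu$, and $Y_i^\nu\subset U$ for almost all $\nu$. So
$\psi_*Y_i^\nu=(\psi\circ\phi^\nu)_*X_i^\nu$ contains an $S_i$-chain of length
$n_\nu$ for almost all $\nu$, as claimed.

But the parameter $\lambda$ of $\psi\circ\phi^\nu\in\Phi$ is half that of
$\phi^\nu$, so it is less than $\lambda_\nu$. This is a contradiction.\qed

\medskip
We return to points of $\R^3$. The determinants (\ref{eq:skew}) are affine
functions of each point.

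\begin{lem}\label{lem:straighten}
A skew pair of length $n\ge2$ in $\R^3$ can be deformed through skew pairs,
keeping $b_1,\dots,b_n$ fixed, until $a_1,\dots,a_n$ are collinear.
\end{lem}

\pf Assume that the determinants are positive; the other case is the same.
Suppose that $1<i<n$ and that $a_1,\dots,a_{i-1}$ already lie on the segment from
$a_1$ to $a_n$. Put $a_i'=(1-\varepsilon)a_{i-1}+\varepsilon a_n$, where
$0<\varepsilon<1$. For $h<i$ and $j<l$ we have
$$[a_h,a_i',b_j,b_l]=(1-\varepsilon)[a_h,a_{i-1},b_j,b_l]
+\varepsilon[a_h,a_n,b_j,b_l]>0.$$
For $k>i$ and small $\varepsilon$, the number $[a_i',a_k,b_j,b_l]$ is close to
$[a_{i-1},a_k,b_j,b_l]$ and so is also positive. All determinants therefore stay
positive as $a_i$ moves straight to $a_i'$. Do this for $i=2,\dots,n-1$.\qed

\begin{prop}\label{prop:realize}
Suppose that $L$ has an arc presentation with $r\le n$ pages and at most $n$
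points on the binding. Then every skew pair of length $n\ge2$ in $\R^3$ spans $L$
by means of $2r$ edges.
\end{prop}

\pf Join each $a_i$ to each $b_j$ by a straight edge. By (\ref{eq:skew}), two
edges with no common endpoint are not coplanar, and two edges with a common
endpoint are not collinear. So we obtain an embedded complete bipartite graph.
This remains true during the deformation of Lemma~\ref{lem:straighten}, which
therefore extends to an ambient isotopy. Thus we may assume that the points $a_i$
lie on a line $\ell$. By (\ref{eq:skew}) again, the points $b_j$ lie in $n$
distinct open half-planes bounded by $\ell$.

Move the binding of the arc presentation to $\ell$ by a rigid motion. Then
reparametrize monotonically the height along $\ell$ and the angle about $\ell$,
so that the points on the binding are among the $a_i$ and each page contains one
of the $b_j$. If the page containing $b_j$ holds an arc from $a_i$ to $a_k$, this
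arc is isotopic within the page, with its endpoints fixed, to the union of the
edges $a_ib_j$ and $b_ja_k$. So $L$ is equivalent to a subgraph with $2r$
edges.\qed

\section{Proofs}\label{sec:proofs}
\subsection*{Proof of Theorem~\ref{thm:skew}}
It is enough to find a constant which works for $n\ge3$, since a skew pair of
length $3$ contains one of length $2$. Suppose that there is no such constant.
Let $\kappa_\nu$ be the number given by Lemma~\ref{lem:spread} for $\eta=1/\nu$.
For each $\nu$ there are then an integer $n_\nu\ge3$ and a set of at least
$n_\nu^4/\kappa_\nu$ points in general position which contains no skew pair of
length $n_\nu$. Regard this set as a generic subset of $\R^4$ and apply
Lemma~\ref{lem:spread} to it. We obtain sets $X_1^\nu,\dots,X_4^\nu$ which satisfy
(S1), (S2) and (S3), that is, a system of four clusters.

By Lemma~\ref{lem:face}, after a permutation of the coordinates the plane $P$ is
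singular at none of $e_1,e_2,e_3$. Discarding the fourth cluster does not affect
this property. The remaining three clusters contradict
Proposition~\ref{prop:flatten}.\qed

\subsection*{Proof of Theorem~\ref{thm:main}}
Let $C$ be an integer with $C\ge16\,C_0$, and let $X$ be a set of at least $Cn^4$
points in general position. By Theorem~\ref{thm:skew}, $X$ contains a skew pair
of length $2n$. If $\alpha[L]\le n$, then $L$ has an arc presentation with
$\alpha[L]$ pages, and this has at most $2n$ points on the binding. By
Proposition~\ref{prop:realize}, the skew pair spans $L$ by means of $2\alpha[L]$
edges.\qed

\end{document}
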